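\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title{A short proof of well-posedness for the mean curvature flow\\ on the half-space and on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Hu and Nguyen recently proved that the Dirichlet problem for graphical mean curvature flow in any codimension is well posed at the critical Lipschitz regularity: locally for data that are $W^{1,\infty}$ limits of smooth profiles, and globally for small data of this kind. We give a short proof of both of their theorems, with one argument for the half-space and for bounded domains. All components of the graph solve the same scalar equation, so an explicit barrier bounds their oscillation on cylinders of radius $\sqrt t$. The critical time-weighted estimate then follows from the textbook Schauder estimate on those cylinders. No heat kernel computation, anisotropic norm or energy estimate is needed. The proof also shows that no normal derivative is lost at a curved boundary.
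\end{abstract}

\section{Introduction}

\subsection*{Background and formulation of the problem}
A family of $d$-dimensional submanifolds of $\R^{d+N}$ moves by mean curvature if its normal velocity equals its mean curvature vector. For graphs of maps $f(t,\cdot):\Omega\to\R^N$ whose boundary is held fixed in $\R^d\times\{0\}$, this is the problem
\begin{equation}\label{mcf}
\begin{aligned}
&\partial_tf=\A[\nabla f]:\nabla^2f &&\text{in }(0,T]\times\Omega,\\
&f(0,\cdot)=f_0 &&\text{in }\Omega,\\
&f=0 &&\text{on }(0,T]\times\partial\Omega,
\end{aligned}
\end{equation}
where, for $p\in\R^{N\times d}$,
\begin{equation}\label{ell}
\A[p]=(\Id+p^\top p)^{-1},\qquad (1+|p|^2)^{-1}\Id\le \A[p]\le\Id .
\end{equation}
The rescaling $f\mapsto r^{-1}f(r^2t,rx)$ preserves both the equation and $\|\nabla f_0\|_{L^\infty}$. Lipschitz data are therefore critical, and $\nabla^jf(t)$ is expected to have size $t^{(1-j)/2}$.

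Without a boundary, Ecker and Huisken \cite{EH} showed that the flow smooths Lipschitz hypersurfaces. The minimal cones of Lawson and Osserman \cite{LO} are an obstruction in higher codimension. There Wang \cite{W1} proved smoothing under a smallness condition on the local Lipschitz norm, and Koch and Lamm \cite{KL} proved global well-posedness for entire graphs of small slope. The Dirichlet problem was studied by Huisken \cite{Hu} for hypersurfaces and by Wang \cite{W2} in any codimension. Short-time existence on bounded domains for the subcritical data $C^{1+\gamma}$, $\gamma>0$, can be found in Ding, Jost and Xin \cite[Appendix~I]{DJX}.

The critical Dirichlet problem was treated by Chen, Hu and Nguyen \cite{CHN}, whose proof is the only earlier one known to us. It starts from their whole-space Schauder theory \cite{CHN1} and adds kernel estimates for two model problems on the half-space. The fixed point is then constructed in norms with $2m+2$ derivatives. On the half-space this uses a hierarchy of boundary identities. On bounded domains it uses a second construction in anisotropic norms, followed by an energy estimate and a long-time bootstrap. The aim of this paper is to replace these steps by the maximum principle and one contraction at the level of second derivatives.

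\subsection*{Main results}
Fix an integer $m\ge0$ and $\kappa\in(0,1)$. Throughout, $\Omega$ is either $\R^d_+$ or a bounded domain with $C^{2m+3}$ boundary. All initial data belong to $W^{1,\infty}(\Omega;\R^N)$ and have zero trace.

A \emph{profile} is a map $\phi\in C_b^{2+\kappa}(\Ob;\R^N)$ that vanishes on $\partial\Omega$. We call $f_0$ \emph{approximable} if the infimum of $\|\nabla(f_0-\phi)\|_{L^\infty}$ over all profiles is zero. Solutions on a finite interval $[0,T]$ are classical: they are bounded and continuous on $[0,T]\times\Ob$, and $\partial_tf,\nabla f,\nabla^2f$ are continuous on $(0,T]\times\Ob$. A solution of \eqref{mcf} is \emph{regular}, with constant $K<\infty$, if
\begin{equation}\label{reg}
|\nabla f|+\sqrt t\,|\nabla^2f|\le K\qquad\text{on }(0,T]\times\Ob .
\end{equation}
We measure smoothing by the scale-invariant quantity
\[
\mathcal E_m[f](t)=\sum_{1\le 2i+j\le 2m+2}t^{i+\frac{j-1}2}
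\Big(\|\partial_t^i\nabla^jf(t)\|_{L^\infty}+t^{\frac\kappa2}\|\partial_t^i\nabla^jf(t)\|_{\dot C^\kappa}\Big).
\]

\begin{theorem}[Half-space]\label{thmH}
Let $\Omega=\R^d_+$. There is $\eps_0=\eps_0(d,N,\kappa)>0$ such that the following holds for every approximable $f_0$.
\begin{enumerate}
\item[(i)] Let $\phi$ be a profile with $\|\nabla(f_0-\phi)\|_{L^\infty}\le\eps_0$. Then \eqref{mcf} has exactly one regular solution on an interval $[0,T_0]$. It belongs to $L^\infty((0,T_0);C^1_b(\Ob))\cap C((0,T_0];C_b^{2m+2}(\Ob))$, and
\begin{equation}\label{main}
\sup_{0<t\le T_0}\mathcal E_m[f](t)\le C\|\nabla f_0\|_{L^\infty}.
\end{equation}
The constants $T_0,C>0$ depend only on $d,N,m,\kappa$ and a bound for $\|\phi\|_{C^{2+\kappa}}$.
\item[(ii)] If $\|\nabla f_0\|_{L^\infty}\le\eps_0$, the solution is global, and \eqref{main} holds on $(0,\infty)$ with $C=C(d,N,m,\kappa)$.
\end{enumerate}
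In both cases, for $t>0$,
\begin{equation}\label{ident}
\Delta^kf(t)|_{\partial\R^d_+}=0,\qquad k=1,\dots,m+1.
\end{equation}
\end{theorem}

\begin{theorem}[Bounded domains]\label{thmB}
Let $\Omega$ be bounded with $C^{2m+3}$ boundary. There is $\eps_0=\eps_0(d,N,m,\kappa,\Omega)>0$ such that the following holds for every approximable $f_0$.
\begin{enumerate}
\item[(i)] Assertion (i) of Theorem~\ref{thmH} holds on $\Omega$, with $T_0\le1$ and $C$ depending also on $\Omega$. In particular, it holds if $e^{t\Delta_\Omega}f_0\to f_0$ in $W^{1,\infty}$ as $t\downarrow0$, where $e^{t\Delta_\Omega}$ is the Dirichlet heat semigroup. One may then take $\phi=e^{\eps_1\Delta_\Omega}f_0$ for any $\eps_1>0$ with $\|f_0-\phi\|_{W^{1,\infty}}\le\eps_0$.
\item[(ii)] If $\|f_0\|_{W^{1,\infty}}\le\eps_0$, the solution is global, and for all $t>0$
\begin{equation}\label{decay}
\|f(t)\|_{L^\infty}+\sum_{j=1}^{2m+2}\min\{t,1\}^{\frac{j-1}2}\|\nabla^jf(t)\|_{L^\infty}\le Ce^{-ct}\|f_0\|_{W^{1,\infty}},
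\end{equation}
where $c,C>0$ depend only on $d,N,m,\kappa,\Omega$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the statements of \cite{CHN}]
These results contain Theorems~1.1 and~1.2 of \cite{CHN}. The smooth approximations used there are profiles, and their $C^{2m+3}$ norms control their $C^{2+\kappa}$ norms. The solution classes there are defined by bounds on $\|\nabla f(t)\|_{L^\infty}$ and on
\[
t^{m+\frac{1+\kappa}2}\|(\nabla^{2m+2}f,\nabla^{2m}\partial_tf)(t)\|_{\dot C^\kappa}
\qquad\text{or}\qquad
t^{m+\frac\kappa2}\|\nabla^{2m+1}f(t)\|_{C^\kappa},
\]
for the half-space and for bounded domains respectively. These bounds follow from \eqref{main}. Conversely, every solution in those classes satisfies \eqref{reg} by interpolation. It then has $|\partial_tf|\le Ct^{-1/2}$ and attains its initial value uniformly. Hence uniqueness among regular solutions gives uniqueness in those classes.
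\end{remark}

\begin{remark}
On bounded domains, \eqref{main} controls $2m+2+\kappa$ derivatives in every direction, one more normal derivative than in \cite{CHN}. The restrictions $\kappa>\frac34$ and $m\ge2$ made there are not needed. Approximability of $f_0$ is used only for uniqueness.
\end{remark}

\subsection*{Main ideas of the proofs}

\noindent\emph{1. A barrier gives the critical linear estimate.}
Suppose that $\partial_tv-a:\nabla^2v=F$, that $|F|\le\mu t^{-1/2}$, and that $v_0$ is $\ell$-Lipschitz. Comparison with
\[
\ell\sqrt{|x-x_0|^2+Ct}+2\mu\sqrt t
\]
shows that $v$ oscillates by at most $C(\ell+\mu)\sqrt{t_0}$ on a cylinder of radius $\frac12\sqrt{t_0}$ with top at time $t_0$. This cylinder stays away from the initial time. After rescaling it to unit size, the local Schauder estimate bounds $\nabla v$ and $\sqrt t\,\nabla^2v$, with their H\"older seminorms, by $C(\ell+\mu)$.

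\medskip\noindent\emph{2. One contraction, at the lowest order.}
As in \cite{CHN}, we perturb around a profile $\phi$. The threshold $\eps_0$ must not depend on the slope of $\phi$, although the ellipticity of $\A[\nabla\phi]$ does. We therefore measure derivatives and distances on the graph of $\phi$. The linear estimate then has a universal constant, and the nonlinearity is a Neumann series in a Banach algebra.

\medskip\noindent\emph{3. Regularity and uniqueness come afterwards.}
Higher derivatives are bounded on the same unit cylinders, once the solution exists. The linear estimate also shows that $\sqrt t\,\nabla^2f\to0$ for every regular solution with approximable data. This gives uniqueness with no smallness assumption on the solutions. The identities \eqref{ident} are not used in the construction and follow at the end by reflection.

\medskip\noindent\emph{4. Global control on bounded domains.}
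The maximum principle keeps $\|f(t)\|_{L^\infty}$ small, and after a fixed time this norm controls the slope. So the local solution can be restarted indefinitely. A second barrier gives exponential decay.

\medskip
The tools are classical. Deriving weighted estimates from a barrier and rescaled local estimates is the method of intermediate Schauder theory; see \cite[Section~6.5]{GT}, \cite{GH} and, for parabolic equations, \cite{Li}. Barriers that turn spatial continuity into continuity in time appear in \cite{Gi}, and the maximum principle is applied to the components of \eqref{mcf} in \cite{W2}. Weighted H\"older estimates for linear parabolic boundary problems go back to \cite{Be,SK}. He and Zeng \cite{HZ} used scale-invariant H\"older norms in a contraction argument for rough data. Our contribution is to combine these ideas into a direct proof of the theorems above. Apart from elementary interpolation and extension in H\"older spaces, we quote only Theorems~\ref{schauder} and~\ref{solv} below. Both concern one scalar linear equation, and neither involves time weights or rough initial data.

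Section~\ref{sec2} proves the linear estimate. Section~\ref{sec3} proves existence, regularity and uniqueness on both types of domain and deduces Theorem~\ref{thmH}. Section~\ref{sec4} deduces Theorem~\ref{thmB}, and the appendix proves \eqref{ident}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
\begin{itemize}
\item Vectors and matrices carry the Euclidean norm, and $X:Y=\tr(X^\top Y)$. For an $\R^N$-valued map $v$, $\nabla v$ is the $N\times d$ Jacobian. Matrix operations on $\nabla^2v$ act on the Hessian of each component.
\item Constants may depend on $d,N,\kappa$ without mention.
\item For a function $u(s,y)$ on a space-time cylinder $Q$, $|u|_{k+\kappa;Q}$ is the usual parabolic H\"older norm. It sums the suprema of the derivatives $\partial_s^i\nabla^ju$ with $2i+j\le k$, their $\kappa$-H\"older seminorms for the distance $|s-s'|^{1/2}+|y-y'|$, and the $\frac{1+\kappa}2$-H\"older seminorms in $s$ of those with $2i+j=k-1$.
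\item A \emph{model domain} $U$ is the image under a rigid motion of a set $\{y_d>\theta(y_1,\dots,y_{d-1})\}$, where $\theta\in C^{2m+3}(\R^{d-1})$ and $|\nabla^j\theta|\le1$ for $1\le j\le2m+3$. With $B_\rho=\{|y|<\rho\}$, we put
\[
Q_\rho=(1-\rho^2,1]\times(\overline U\cap B_\rho).
\]
The interior case $B_1\subset U$ is allowed.
\end{itemize}

\subsection{The classical Schauder theory}
We apply the following two scalar results to each component of a map.

\begin{theorem}[Local estimate {\cite[Chapter~IV, Theorems~10.1 and~5.2]{LSU}}]\label{schauder}
Let $U$ be a model domain, $0\le k\le2m$ and $0<\rho'<\rho\le\frac12$. Let $a$ be a symmetric matrix field with $a\ge\Lambda^{-1}\Id$ and $|a|_{k+\kappa;Q_\rho}\le\Lambda$. Suppose that $u,\partial_su,\nabla u,\nabla^2u$ are continuous on $Q_\rho$, that $u=0$ for $y\in\partial U$, and that $\partial_su-a:\nabla^2u=G$. If the right-hand side below is finite, then $u$ has derivatives up to parabolic order $k+2$ on $Q_{\rho'}$, and
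\[
|u|_{k+2+\kappa;Q_{\rho'}}\le C(k,\Lambda,\rho,\rho')\Big(\sup_{Q_\rho}|u|+|G|_{k+\kappa;Q_\rho}\Big).
\]
\end{theorem}

The estimate is Theorem~10.1 of \cite[Chapter~IV]{LSU}. The differentiability follows as usual by applying Theorem~5.2 there to cutoff multiples of $u$.

If $B_\rho$ meets $\partial U$, then $\sup_{Q_\rho}|u|\le\osc_{Q_\rho}u$. If it does not, we may subtract a constant from $u$. In both cases there is $c\in\R^N$ with
\begin{equation}\label{osc}
|u-c|_{k+2+\kappa;Q_{\rho'}}\le C(k,\Lambda,\rho,\rho')\Big(\osc_{Q_\rho}u+|G|_{k+\kappa;Q_\rho}\Big).
\end{equation}

The second result concerns the linear problem
\begin{equation}\label{lin}
Lv:=\partial_tv-a:\nabla^2v=F\ \text{ in }(0,T]\times\Omega,\qquad v(0)=v_0,\qquad v|_{\partial\Omega}=0.
\end{equation}

\begin{theorem}[Solvability {\cite[Chapter~IV, Theorem~5.2]{LSU}}; see also {\cite[Section~5.1]{Lu}}]\label{solv}
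Let $a\in C_b^\kappa(\Ob)$ be symmetric and uniformly positive definite. Let $v_0\in C_b^\infty(\Ob)$ vanish near $\partial\Omega$, and let $F$ vanish near $t=0$ and satisfy $|F|_{\kappa;[0,T]\times\Ob}<\infty$. Then \eqref{lin} has a solution with $|v|_{2+\kappa;[0,T]\times\Ob}<\infty$.
\end{theorem}

\subsection{A barrier}
The next lemma needs neither continuity of $a$ nor a lower ellipticity bound.

\begin{lemma}\label{barrier}
Let $v$ solve \eqref{lin}, where $a$ is symmetric, $a\ge0$ and $\tr a\le\lambda$ for some $\lambda>0$.
\begin{enumerate}
\item[(i)] Let $c\in\R^N$. Let $h\ge0$ be continuous on $[0,T]\times\Ob$ and satisfy $Lh\ge|F|$ classically for $t>0$. If $|v-c|\le h$ for $t=0$ and for $x\in\partial\Omega$, then $|v-c|\le h$ everywhere. In particular, $|v|\le\|v_0\|_{L^\infty}$ if $F=0$.
\item[(ii)] If $\|\nabla v_0\|_{L^\infty}\le\ell$ and $\sqrt t\,|F|\le\mu$, then for every $x_0\in\Ob$
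\begin{equation}\label{bar}
|v(t,x)-v_0(x_0)|\le\ell\sqrt{|x-x_0|^2+2\lambda t}+2\mu\sqrt t .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a unit vector $e$ and $\eta>0$, set
\[
w=e\cdot(v-c)-h-\eta\big(|x|^2+(2\lambda+1)t\big).
\]
Then $Lw<0$, $w\le0$ on the parabolic boundary, and $w<0$ for large $|x|$. At a positive maximum we would have $Lw\ge0$. Hence $w\le0$. Let $\eta\to0$ and take the supremum over $e$.

(ii) The function $g=\sqrt{|x-x_0|^2+2\lambda t}$ satisfies $\partial_tg=\lambda/g$ and $\nabla^2g\le\Id/g$, so $Lg\ge0$. Thus $h=\ell g+2\mu\sqrt t$ satisfies $Lh\ge|F|$. On the parabolic boundary $v(t,x)=v_0(x)$. The extension of $v_0$ by zero is $\ell$-Lipschitz on $\R^d$, so $|v-v_0(x_0)|\le\ell|x-x_0|\le h$ there. Apply (i).
\end{proof}

\subsection{Functional spaces and the linear estimate}
Fix a profile $\phi$ with $\|\phi\|_{C^{2+\kappa}}\le M$, and define
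\[
\Phi(x)=(x,\phi(x)),\qquad S=\A[\nabla\phi]^{1/2},\qquad Dv=\nabla v\,S,\qquad D^2v=S\,\nabla^2v\,S .
\]
By \eqref{ell}, $(1+M^2)^{-1/2}\Id\le S\le\Id$. For points $z=(t,x)$ and $z'=(t',x')$ of $(0,T]\times\Ob$, put $\varrho(z,z')=|t-t'|^{1/2}+|\Phi(x)-\Phi(x')|$, and let
\begin{gather*}
\|w\|_T=\sup|w|+\sup_{z\ne z'}\min\{t,t'\}^{\kappa/2}\frac{|w(z)-w(z')|}{\varrho(z,z')^\kappa},\\
\|v\|_{X_T}=\|Dv\|_T+\|\sqrt t\,D^2v\|_T .
\end{gather*}
The case $\phi=0$, where $D=\nabla$ and $\varrho$ is the parabolic distance, will be called \emph{flat}. The norm $\|\cdot\|_T$ is complete, and $\|w_1w_2\|_T\le\|w_1\|_T\|w_2\|_T$ for matrix products and for the product ``$:$''. Since $|\Phi(x)-\Phi(x')|\ge|x-x'|$,
\begin{equation}\label{small}
\|w\|_T\le\|w\|_{L^\infty}+T^{\kappa/2}\|w\|_{\dot C^\kappa}\ \text{ if }w=w(x),\qquad\text{and}\qquad\|\sqrt t\|_T\le2\sqrt T .
\end{equation}

The \emph{chart} centred at $(t_0,x_0)\in(0,T]\times\Ob$ is the affine change of variables
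\begin{equation}\label{chart}
t=r^2s,\qquad x=x_0+rS_0y,\qquad\text{where } r=\sqrt{t_0},\quad S_0=S(x_0).
\end{equation}

\begin{lemma}\label{charts}
There is $T(\phi)>0$, depending only on $m,\Omega,M$, such that for every finite $T\le T(\phi)$ the following holds.
\begin{enumerate}
\item[(i)] In every chart, $\Omega$ agrees inside $B_1$ with a model domain.
\item[(ii)] In every chart, $E=S_0^{-1}S$ is a $\frac12$-Lipschitz function of $y$, and $E=\Id$ at $y=0$.
\item[(iii)] With an absolute constant $C$, and suprema taken over all charts,
\[
C^{-1}\sup|w|_{\kappa;Q_{1/2}}\le\|w\|_T\le C\sup|w|_{\kappa;Q_{1/4}} .
\]
\end{enumerate}
If $\Omega=\R^d_+$ and $\phi=0$, one can take $T(\phi)=\infty$.
\end{lemma}

We write $T_\Omega=T(0)$, with $T_\Omega=\infty$ on the half-space and $T_\Omega\le1$ on a bounded domain.

\begin{proof}
In this proof, $O(r)$ has constants depending on $m,\Omega,M$.

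(i) The domains $S_0^{-1}(\Omega-x_0)$ are of class $C^{2m+3}$ uniformly in $x_0$. If the boundary of such a domain misses $B_r$, we are in the interior case. Otherwise write the boundary as a graph over its tangent plane at a point of $B_r$. After dilation by $1/r$, the derivatives of orders $1,\dots,2m+3$ of the graph function are $O(r)$ on any fixed ball. Multiply this function by a fixed cutoff and take $r$ small.

(ii) The field $S$ is Lipschitz, and $|x-x'|\le r|y-y'|$. So the Lipschitz constant of $E$ in $y$ is $O(r)$.

(iii) Extend $\phi$ to a map in $C_b^2(\R^d)$. The matrix $\nabla\Phi(x_0)S_0$ is an isometric embedding. Hence, for $x,x'$ within distance $r$ of $x_0$, Taylor's formula gives $|\Phi(x)-\Phi(x')|=(1+O(r))\,r|y-y'|$. For small $r$, therefore,
\begin{equation}\label{bilip}
\tfrac12r|y-y'|\le|\Phi(x)-\Phi(x')|\le2r|y-y'| .
\end{equation}
The first inequality in (iii) follows, since $t\ge\frac34r^2$ on $Q_{1/2}$. For the second, note that $\sup|w|$ is controlled because every point is the centre of a chart. Take $z,z'$ with $t'\le t$, and use the chart centred at $z$. If $\varrho(z,z')<r/8$, then by \eqref{bilip} the point $z'$ lies in $Q_{1/4}$, at parabolic distance at most $2\varrho(z,z')/r$ from $(1,0)$. The weighted quotient in $\|w\|_T$ is then at most $2|w|_{\kappa;Q_{1/4}}$. If $\varrho(z,z')\ge r/8$, it is at most $16\sup|w|$.

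For $\Omega=\R^d_+$ and $\phi=0$, all the terms $O(r)$ vanish.
\end{proof}

\begin{proposition}[Critical linear estimate]\label{linear}
Let $T\le T(\phi)$ be finite, and let $\|\sqrt t\,F\|_T<\infty$. Let $b$ be a symmetric matrix field with $b\ge\Lambda^{-1}\Id$ and $\|b\|_T\le\Lambda$. Then every solution of
\begin{equation}\label{linD}
\partial_tv-b:D^2v=F,\qquad v(0)=v_0,\qquad v|_{\partial\Omega}=0
\end{equation}
satisfies
\begin{equation}\label{key}
\|v\|_{X_T}\le C(\Lambda)\big(\|\nabla v_0\|_{L^\infty}+\|\sqrt t\,F\|_T\big),
\end{equation}
where $C(\Lambda)$ is independent of $m,\Omega,\phi$ and $T$. For $b=\Id$, problem \eqref{linD} has exactly one solution.
\end{proposition}

\begin{proof}
Let $J=\|\nabla v_0\|_{L^\infty}+\|\sqrt t\,F\|_T$. Fix a chart, and set $u(s,y)=r^{-1}v(t,x)$. Since $S=S_0E=E^\top S_0$,
\begin{equation}\label{transf}
Dv=\nabla u\,E,\qquad \sqrt t\,D^2v=\sqrt s\,E^\top\nabla^2u\,E,
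\end{equation}
and
\[
\partial_su-(EbE^\top):\nabla^2u=s^{-1/2}\sqrt t\,F .
\]
By Lemma~\ref{charts}, on $Q_{1/2}$ we have $EbE^\top\ge(4\Lambda)^{-1}\Id$ and
\[
|EbE^\top|_{\kappa;Q_{1/2}}\le C\Lambda,\qquad |s^{-1/2}\sqrt t\,F|_{\kappa;Q_{1/2}}\le CJ .
\]
Problem \eqref{linD} is \eqref{lin} with $a=SbS$, and $\tr a\le\tr b\le d\Lambda$. On $Q_{1/2}$ we have $|x-x_0|\le r$ and $t\le r^2$, so \eqref{bar} gives
\[
\osc_{Q_{1/2}}u\le C(\Lambda)J .
\]
Now \eqref{osc} with $k=0$ bounds $|\nabla u|_{\kappa;Q_{1/4}}+|\nabla^2u|_{\kappa;Q_{1/4}}$ by $C(\Lambda)J$. Together with \eqref{transf} and Lemma~\ref{charts}(ii), (iii), this is \eqref{key}.

Let $b=\Id$, so that $a=\A[\nabla\phi]$. Uniqueness follows from Lemma~\ref{barrier}(i). For existence, cut off and mollify $v_0$ to obtain maps $v_0^n\in C_b^\infty$ that vanish near $\partial\Omega$ and converge uniformly to $v_0$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Theorem~\ref{solv} gives a solution $v^n$ with data $v_0^n$ and forcing $\zeta(nt)F$. By Lemma~\ref{barrier}(i), with $h$ depending only on $t$,
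\[
\sup|v^n-v^l|\le\|v_0^n-v_0^l\|_{L^\infty}+J\int_0^T|\zeta(nt)-\zeta(lt)|\,t^{-1/2}dt\longrightarrow0
\]
as $n,l\to\infty$. In any fixed chart, $v^n-v^l$ solves the homogeneous equation on $Q_{1/2}$ for large $n,l$. Theorem~\ref{schauder} then shows that $\partial_tv^n,\nabla v^n,\nabla^2v^n$ converge locally uniformly on $(0,T]\times\Ob$. The limit of $v^n$ solves \eqref{linD}.
\end{proof}

\section{Well-posedness on the half-space}\label{sec3}

\subsection{Three auxiliary lemmas}
The lemmas of this subsection hold both on the half-space and on bounded domains.

\begin{lemma}[Existence]\label{exist}
There is $\eps_*=\eps_*(d,N,\kappa)>0$ with the following property. Let $\phi$ be a profile with $\|\phi\|_{C^{2+\kappa}}\le M$ and $\|\nabla(f_0-\phi)\|_{L^\infty}\le\eps_*$. Then \eqref{mcf} has a regular solution on $[0,T]$ with constant $K=(1+M^2)(\sqrt d+1)$, where $T>0$ depends only on $m,\Omega,M$. If $\phi=0$, every finite $T\le T_\Omega$ is allowed.
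\end{lemma}

\begin{proof}
Let $C_0\ge1$ be the constant of \eqref{key} for $b=\Id$, and set
\[
\gamma=2\sqrt d+4,\qquad\eps_*=(48\gamma C_0^2)^{-1}.
\]
The matrix $P=D\phi$ satisfies $P^\top P=\Id-S^2\le\Id$. So $|P|\le\sqrt d$, whatever the slope of $\phi$. By \eqref{small}, we can choose $T\le T(\phi)$ such that
\[
\|P\|_T\le\sqrt d+1,\qquad\sqrt d\,\|\sqrt t\,D^2\phi\|_T\le\eps_*/2 .
\]
For $\phi=0$ these two conditions always hold.

Put $H(q)=P^\top q+q^\top P+q^\top q$ and $\B(q)=(\Id+H(q))^{-1}$. For $f=\phi+v$ we have $S(\Id+\nabla f^\top\nabla f)S=\Id+H(Dv)$, and hence
\begin{equation}\label{alg}
\A[\nabla f]:\nabla^2f=\B(Dv):D^2f .
\end{equation}
Suppose that $\|q\|_T,\|q'\|_T\le1/(2\gamma)$. Then $\|H(q)-H(q')\|_T\le\gamma\|q-q'\|_T$, and $H(q),H(q')$ have norm at most $\frac12$. The Neumann series gives
\begin{equation}\label{lipB}
\|\B(q)-\B(q')\|_T\le\sum_{n\ge1}n2^{1-n}\,\gamma\|q-q'\|_T=4\gamma\|q-q'\|_T .
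\end{equation}
Note also that $\B(0)=\Id$.

We iterate on the forcing term, in the complete metric space
\[
\mathcal Y=\{F:\|\sqrt t\,F\|_T\le\eps_*\}.
\]
For $F\in\mathcal Y$, let $v$ solve \eqref{linD} with $b=\Id$ and $v_0=f_0-\phi$, and define
\[
\mathcal SF=(\B(Dv)-\Id):D^2(\phi+v)+\Id:D^2\phi .
\]
By \eqref{key}, $\|v\|_{X_T}\le2C_0\eps_*\le1/(2\gamma)$, and so $\|\sqrt t\,D^2(\phi+v)\|_T\le3C_0\eps_*$. Then \eqref{lipB} gives
\[
\|\sqrt t\,\mathcal SF\|_T\le4\gamma\cdot2C_0\eps_*\cdot3C_0\eps_*+\eps_*/2=\eps_* .
\]
If $F'\in\mathcal Y$ corresponds to $v'$, then
\[
\mathcal SF-\mathcal SF'=(\B(Dv)-\B(Dv')):D^2(\phi+v)+(\B(Dv')-\Id):D^2(v-v').
\]
Applying \eqref{lipB}, and then \eqref{key} to $v-v'$, we obtain
\[
\|\sqrt t\,(\mathcal SF-\mathcal SF')\|_T\le20\gamma C_0\eps_*\|v-v'\|_{X_T}\le\tfrac12\|\sqrt t\,(F-F')\|_T .
\]
Thus $\mathcal S$ has a unique fixed point $F\in\mathcal Y$. For the corresponding $v$, the map $f=\phi+v$ satisfies $\partial_tf=\Id:D^2v+F=\B(Dv):D^2f$. By \eqref{alg}, it solves \eqref{mcf}. Finally, $|Df|+\sqrt t\,|D^2f|\le\sqrt d+3C_0\eps_*\le\sqrt d+1$ and $S^{-1}\le(1+M^2)^{1/2}\Id$, which gives \eqref{reg}.
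\end{proof}

From now on, all norms and charts are flat.

\begin{lemma}[Regularity]\label{smooth}
Let $f$ be a regular solution on $[0,T]$ with constant $K$. If $T\le T_\Omega$, then
\begin{gather}
\|\nabla f\|_T\le C(\Omega)K,\label{gradhold}\\
\mathcal E_m[f](t)\le C(m,\Omega,K)\min\big\{\|\nabla f_0\|_{L^\infty},\,t^{-1/2}\|f_0\|_{L^\infty}\big\},\qquad0<t\le T.\label{high}
\end{gather}
For any $T$, we have $f\in C((0,T];C_b^{2m+2}(\Ob))$, and $f(t)$ is a profile for $0<t\le T$.
\end{lemma}

\begin{proof}
We use the interpolation inequality
\[
\|\nabla w\|_{L^\infty}\le C(\Omega)\big(\delta\|\nabla^2w\|_{L^\infty}+\delta^{-1}\|w\|_{L^\infty}\big),\qquad0<\delta^2\le T_\Omega .
\]
Apply it to $w=f(t)-f(t')$, where $0<t'<t$, with $\delta=\sqrt{t-t'}$. By \eqref{reg} and the equation, $|\partial_tf|\le\sqrt d\,Kt^{-1/2}$. Using \eqref{reg} also for the spatial increment, we get
\[
|\nabla f(z)-\nabla f(z')|\le C(\Omega)K\min\big\{1,\varrho(z,z')/\sqrt{t'}\big\}
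\]
whenever $t'\le t$. This implies \eqref{gradhold}.

Fix a chart centred at $(t_0,x_0)$. The map $u=r^{-1}f$ solves $\partial_su=\A[\nabla u]:\nabla^2u$. Lemma~\ref{barrier}, with $a=\A[\nabla f]$, $\lambda=d$ and $F=0$, gives
\[
\omega:=\osc_{Q_{1/2}}u\le C\min\big\{\|\nabla f_0\|_{L^\infty},\,r^{-1}\|f_0\|_{L^\infty}\big\}.
\]
Since $f(t)\to f_0$, we have $\|\nabla f_0\|_{L^\infty}\le K$, so $\omega\le CK$. Fix radii $\frac12=\rho_0>\dots>\rho_{2m+1}=\frac14$. We claim that for $k=0,\dots,2m$, with suitable $c_k\in\R^N$ and $C=C(m,\Omega,K)$,
\begin{equation}\label{boot}
|\A[\nabla u]|_{k+\kappa;Q_{\rho_k}}\le C,\qquad |u-c_k|_{k+2+\kappa;Q_{\rho_{k+1}}}\le C\omega .
\end{equation}
The first bound holds for $k=0$ by \eqref{gradhold} and Lemma~\ref{charts}(iii). For each $k$, the first bound implies the second by \eqref{ell} and \eqref{osc}. The second implies the first for $k+1$, because $\A$ is smooth and $\omega\le CK$. This proves the claim.

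Take $k=2m$, and use $r^{2i+j-1}\partial_t^i\nabla^jf=\partial_s^i\nabla^ju$. As $x_0$ is arbitrary, we obtain the bound \eqref{high} for the suprema in $\mathcal E_m[f](t_0)$, and for the H\"older quotients with $|x-x'|<r/4$. The other quotients are controlled by the suprema. This proves \eqref{high}.

The bounds \eqref{boot} are uniform in $x_0$ and include H\"older continuity in time, so they give the last assertion for $T\le T_\Omega$. For larger $T$, apply this to the translates $f(t_1+\cdot)$, which are again regular solutions.
\end{proof}

\begin{lemma}[Uniqueness]\label{unique}
Two regular solutions $f,g$ on $[0,T]$ with the same approximable initial value $f_0$ coincide.
\end{lemma}

\begin{proof}
Let $K$ be a common constant in \eqref{reg}, and let $0<\tau\le\min\{T,T_\Omega\}$. Below, $C$ depends only on $\Omega$ and $K$. By \eqref{ell} and \eqref{gradhold}, Proposition~\ref{linear} applies on $[0,\tau]$ with $b=\A[\nabla f]$ or $b=\A[\nabla g]$, and with $\Lambda\le C$.

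For any profile $\psi$, the map $g-\psi$ solves \eqref{linD} with $b=\A[\nabla g]$ and $F=b:\nabla^2\psi$. Hence
\[
\|\sqrt t\,\nabla^2g\|_\tau\le C\big(\|\nabla(f_0-\psi)\|_{L^\infty}+\|\sqrt t\,\nabla^2\psi\|_\tau\big).
\]
By \eqref{small}, the last term tends to zero with $\tau$. The first is arbitrarily small for a suitable $\psi$. Therefore
\begin{equation}\label{vanish}
\lim_{\tau\to0}\|\sqrt t\,\nabla^2g\|_\tau=0 .
\end{equation}

The difference $w=f-g$ has zero initial and boundary values, and
\[
\partial_tw-\A[\nabla f]:\nabla^2w=(\A[\nabla f]-\A[\nabla g]):\nabla^2g .
\]
Here $\A[\nabla f]-\A[\nabla g]=-\A[\nabla f](\nabla f^\top\nabla w+\nabla w^\top\nabla g)\A[\nabla g]$. So \eqref{key} and \eqref{gradhold} give
\[
\|\nabla w\|_\tau\le C\|\sqrt t\,\nabla^2g\|_\tau\,\|\nabla w\|_\tau<\infty .
\]
By \eqref{vanish}, $\nabla w=0$ on $(0,\tau]$ for small $\tau$, and then $w=0$ there by the boundary condition.

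Let $[0,t_1]$ be the largest interval on which $f=g$. By Lemma~\ref{smooth}, $f(t_1)$ is a profile, and so it is approximable. If $t_1<T$, the same argument started at $t_1$ contradicts maximality.
\end{proof}

\subsection{Proof of Theorem~\ref{thmH}}
Take $\eps_0=\eps_*$, and recall that $T_\Omega=\infty$. In part (i), Lemma~\ref{exist} gives a regular solution, Lemma~\ref{smooth} gives its regularity and \eqref{main}, and Lemma~\ref{unique} gives uniqueness.

For part (ii), apply Lemma~\ref{exist} with $\phi=0$ and $M=0$. For every finite $T$ it gives a regular solution with $K=\sqrt d+1$. These solutions extend one another, since the restriction of the fixed point to a shorter interval is the fixed point for that interval. The constant in \eqref{high} does not depend on $T$, so \eqref{main} holds for all $t>0$.

The identities \eqref{ident} are proved in Lemma~\ref{odd}. \qed

\section{Well-posedness on a bounded domain}\label{sec4}

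\subsection{Local well-posedness}
\begin{proof}[Proof of Theorem~\ref{thmB}(i)]
Take any $\eps_0\le\eps_*$. Let $T_0$ be the smaller of $T_\Omega$ and the time given by Lemma~\ref{exist}, and apply Lemmas~\ref{exist}--\ref{unique} as before. The map $e^{t\Delta_\Omega}f_0$ is a profile for $0<t\le T_\Omega$, by the flat case of Proposition~\ref{linear} with $b=\Id$ and $F=0$. By the semigroup property, it is a profile for all $t>0$. This gives the assertions about the heat semigroup.
\end{proof}

\subsection{Global well-posedness}
\begin{proof}[Proof of Theorem~\ref{thmB}(ii)]
Put $\tau=T_\Omega/2$ and $K=\sqrt d+1$. Suppose that $\|\nabla g_0\|_{L^\infty}\le\eps_*$. By Lemma~\ref{exist} with $\phi=0$ and by Lemma~\ref{smooth}, there is a regular solution $g$ on $[0,2\tau]$ with initial value $g_0$ and constant $K$, and
\begin{equation}\label{step}
\mathcal E_m[g](t)\le C_1\min\big\{\|\nabla g_0\|_{L^\infty},\,t^{-1/2}\|g_0\|_{L^\infty}\big\},\qquad C_1=C_1(m,\Omega).
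\end{equation}
Set $\eps_0=\eps_*\min\{1,\sqrt\tau/C_1\}$.

\medskip\noindent\textbf{Step 1: Global existence.}
Let $g^0$ be this solution with initial value $f_0$, and let $g^{n+1}$ be the one with initial value $g^n(\tau)$. As long as this recursion is defined, Lemma~\ref{barrier}(i) gives $\|g^n(0)\|_{L^\infty}\le\|f_0\|_{L^\infty}$. Then \eqref{step} gives
\[
\|\nabla g^n(\tau)\|_{L^\infty}\le C_1\tau^{-1/2}\|f_0\|_{L^\infty}\le\eps_* ,
\]
so the recursion never stops. Since $g^n(\tau)$ is a profile, Lemma~\ref{unique} shows that $g^{n+1}(t)=g^n(\tau+t)$ for $0\le t\le\tau$. Hence $f(n\tau+t)=g^n(t)$ defines a global solution with $|\nabla f|\le K$. It is regular on every finite interval, and by Lemma~\ref{unique} it extends the solution of part (i).

\medskip\noindent\textbf{Step 2: Exponential decay.}
Choose $R$ with $\Omega\subset B_R$, and set
\[
c=\frac{d}{R^2(1+K^2)},\qquad h=\|f_0\|_{L^\infty}\,e^{-ct}\Big(2-\frac{|x|^2}{R^2}\Big).
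\]
By \eqref{ell}, $\tr\A[\nabla f]\ge cR^2$, so $\partial_th-\A[\nabla f]:\nabla^2h\ge0$. Also $|f|\le h$ on the parabolic boundary. Lemma~\ref{barrier}(i) gives
\[
\|f(t)\|_{L^\infty}\le2e^{-ct}\|f_0\|_{L^\infty}.
\]
For $t\ge\tau$, choose $n\ge0$ with $\tau\le t-n\tau<2\tau$, and apply \eqref{step} to $g^n$:
\[
\sum_{j=1}^{2m+2}\|\nabla^jf(t)\|_{L^\infty}\le C\|f(n\tau)\|_{L^\infty}\le Ce^{-ct}\|f_0\|_{L^\infty}.
\]
For $t\le\tau$, use the bound by $\|\nabla f_0\|_{L^\infty}$ in \eqref{step} for $g^0$. Together these estimates prove \eqref{decay}.
\end{proof}

\section{Appendix: Boundary identities}

\begin{lemma}\label{odd}
Every regular solution of \eqref{mcf} on $\R^d_+$ satisfies \eqref{ident}.
\end{lemma}

\begin{proof}
Let $t>0$. On $\{x_d=0\}$, the time derivative and the tangential derivatives of $f$ vanish. There we have
\[
\A[\nabla f]=\operatorname{diag}\big(1,\dots,1,(1+|\partial_df|^2)^{-1}\big),
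\]
and the equation reduces to $\partial_d^2f=0$.

Let $\sigma=\operatorname{diag}(1,\dots,1,-1)$, and extend $f$ to $x_d<0$ by $f(t,x)=-f(t,\sigma x)$. Among $f$, $\partial_tf$ and the entries of $\nabla f$ and $\nabla^2f$, those that are odd in $x_d$ vanish on $\{x_d=0\}$, as we have just seen. So all of them are continuous across this hyperplane. By \eqref{gradhold}, $\nabla f$ is also locally $\kappa$-H\"older for the parabolic distance. Since $\A[-p\sigma]=\sigma\A[p]\sigma$, the extension solves $\partial_tf=\A[\nabla f]:\nabla^2f$ on all of $\R^d$.

The induction \eqref{boot}, now on interior cylinders, gives $f(t)\in C^{2m+2}(\R^d)$. For $k\le m+1$, the function $\Delta^kf(t)$ is therefore continuous and odd in $x_d$, so it vanishes on $\{x_d=0\}$.
\end{proof}

\end{document}
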